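# ON-OFF Privacy over Time: Near-Optimal Total Download for Every Markov Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ON-OFF privacy, a user repeatedly retrieves the latest message of one of $N$ sources. The requests form a Markov chain, and those made while privacy is ON must stay perfectly hidden. Ye, Naim and El Rouayheb solved the case $N=2$. They asked for tighter outer bounds and efficient schemes for $N>2$, where their bounds can differ by a factor of order $N$.

We treat all time slots jointly. We give a causal scheme that hides the user among simulated users who merge when they meet. Under the full-support condition that the known outer bounds already use, its total download is within a factor $14\ln(eN)$ of the minimum, for every chain, privacy pattern and horizon. The extra download caused by privacy is also within a factor $O(\log N)$ of the minimum. The scheme only needs to sample from the chain.

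We also prove an outer bound that links different slots. It shows that no such guarantee is possible slot by slot: in the worst case, the best factor within which one scheme can approach all single-slot optima is $\Theta(\sqrt N)$.

## I. Introduction

A user who wants privacy only part of the time cannot stop protecting himself when privacy is switched OFF. His later requests are correlated with the private one and would reveal information about it. The ON-OFF privacy model [1], [2] measures the resulting cost in downloaded data. Its central object is the region of achievable rate sequences $(R_t)$.

Each query in this model serves the current request, and it also determines what the server knows afterwards. A small query now may therefore force large queries later. For two sources this conflict does not arise, and one scheme is optimal in every slot [1], [2]. For more sources there are two basic questions. Can all slots still be optimized together? If not, how small can the total download be, and can an efficient scheme come close to it?

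### A. Example

Suppose a user moves among $N$ cells and requests local information in each slot. Privacy is ON at $t=0$, so he downloads all $N$ messages. He then imagines a dummy user in each of the other $N-1$ cells.

In every later slot he moves each dummy one step, independently, according to the known mobility model. Users who land in the same cell merge. He requests the messages of all occupied cells. The server sees a shrinking cloud of cells whose distribution does not depend on where the real user started.

For instance, take two cells $A,B$ and switching probability $0.2$. The query at $t=1$ is $\{A\}$, $\{B\}$ or $\{A,B\}$ with probabilities $0.16$, $0.16$ and $0.68$, whatever the first request was. The expected download is $1.68$ messages, while the optimum is $1.6$ [1].

The scheme makes no attempt to steer the dummies together. Our main result is that, over time, steering cannot save more than a logarithmic factor on any chain.

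### B. Related Work

The model and the bounds that we build on come from [1], which extends [2]. The scheme in [1] treats one slot at a time and is not compared with the minimum total download. Later work protects future requests [3], uses several servers [4], or erases samples instead of enlarging queries [5]. To our knowledge, no earlier scheme has a total-download guarantee within a factor $o(N)$ of the optimum for general chains.

The outer bound in [1] is the exponential of the maximal leakage [6]. Makur and Singh [7] call it the max-Doeblin coefficient and relate it to couplings with few distinct values. Hiding a location among dummies is an established heuristic [8].

Our queries form a system of coalescing random walks, which is also used in perfect sampling [9]. Oliveira [10] bounds coalescence times of reversible chains by hitting times; see [11], [12] for later developments. We use his idea of comparing coalescing walks with a system in which some walkers cannot be removed. We combine it with a weighted second-moment argument in the style of Benjamini, Pemantle and Peres [13]. The resulting bound needs no reversibility, irreducibility or stationarity, and it compares independent coalescence with the best possible scheme.

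### C. Contributions

1. We show that the dummy scheme downloads, in every slot, at most $14$ times the running average of the outer bound of [1] (Theorem 2).
2. We deduce that one efficient scheme minimizes the total download, and the overhead of privacy, within a factor $O(\log N)$ (Theorem 3).
3. We give an outer bound that links slots (Theorem 1). We use it to show that optimizing all slots together costs a factor $\Theta(\sqrt N)$ in the worst case (Theorem 4).

We do not determine the exact capacity region. The logarithm in Theorem 3 is necessary for a natural class of schemes that contains ours (Proposition 2). Whether it is necessary for all schemes remains open.

Section II gives the model and Section III states the results. Sections IV to VII prove the four theorems. Auxiliary proofs are in the appendices.

## II. Problem Formulation and Notation

### A. Setting

We use the model of [1]. A server holds $N\ge2$ sources, indexed by $\mathcal N=\{1,\dots,N\}$. In each slot $t=0,1,\dots$, every source produces a fresh, independent, uniform message of $L$ bits. The user wants the message of source $X_t$. The process $(X_t)$ is a Markov chain with transition matrix $P$ and initial distribution $\pi_0$.

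The privacy status $F_t\in\{\mathrm{ON},\mathrm{OFF}\}$ is public and independent of the requests, with $F_0=\mathrm{ON}$. We condition on the whole pattern $(F_t)$. Our schemes use only its past and present values.

Write $[t]=\{0,\dots,t\}$. The user forms a discrete query $Q_t$ from $X_{[t]}$, $F_{[t]}$ and local randomness. Since queries are causal,

$$\Pr(X_{t+1}=y\mid X_{[t]},Q_{[t]})=P(X_t,y).\tag{1}$$

The answer is a function of $Q_t$ and the current messages, and its length is a function of $Q_t$. The *cost* $c_t=1/R_t$ is the expected answer length divided by $L$.

### B. Privacy and Decodability

The user must recover the requested message without error. With $\mathcal B_t=\{i\le t:F_i=\mathrm{ON}\}$, privacy requires

$$I(X_{\mathcal B_t};Q_t\mid Q_{[t-1]})=0\quad\text{for all }t.\tag{2}$$

For converse statements we assume *full support*: at each ON time $\tau$, all $N$ values of $X_\tau$ have positive probability given $Q_{[\tau-1]}$. This holds for every scheme if $\pi_0$ is positive and either $P$ is positive or $t=0$ is the only ON time. The outer bounds of [1] also use this condition, since they maximize over all values of $X_\tau$. Our upper bounds on the cost do not need it.

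### C. Notation

Let $\tau(t)=\max\mathcal B_t$, and call $d(t)=t-\tau(t)$ the *lag* of slot $t$. Define

$$\Lambda_d=\sum_{x}\max_u P^d(u,x),\qquad M_d=\frac1{d+1}\sum_{r=0}^d\Lambda_r .$$

We have $\Lambda_0=N$ and $\Lambda_d\ge1$. The sequence $\Lambda_d$ is nonincreasing, because the rows of $P^{d+1}$ are mixtures of the rows of $P^d$.

Let $\phi_d$ be the minimum of $\mathbb E|\{Z_1,\dots,Z_N\}|$ over all couplings with $Z_u\sim P^d(u,\cdot)$. This is the smallest cost attainable in one chosen slot of lag $d$ when the other slots are disregarded (Lemma 4).

## III. Main Results

The first theorem limits how quickly the cost can fall while the queries are small.

**Theorem 1 (Outer bound).** *Let $\Delta$ be a concave nondecreasing function on $[1,\infty)$ such that*

$$\Delta(|G|)\ \ge\ |G|-\sum_z\max_{y\in G}P(y,z)\quad\text{for every nonempty }G\subseteq\mathcal N.\tag{3}$$

*If $\tau=\tau(t)\le s\le t$, then every scheme satisfies*

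$$c_t+\sum_{j=s}^{t-1}\Delta(c_j)\ \ge\ \Lambda_{s-\tau}.\tag{4}$$

The case $s=t$ is the bound $c_t\ge\Lambda_{d(t)}$ of [1, Corollary 1].

**Theorem 2 (Inner bound).** *For every $P$, $\pi_0$ and privacy pattern, the dummy scheme of Section V-A is private and decodable. In every slot,*

$$c_t\le14\,M_{d(t)}\qquad\text{and}\qquad c_t-1\le80\,\bigl(M_{d(t)}-1\bigr).\tag{5}$$

*An OFF slot requires $|Q_{t-1}|-1$ samples from rows of $P$ and the removal of duplicates.*

For a horizon $T$, put

$$\bar c=\frac1T\sum_{t<T}c_t,\qquad\bar\Lambda=\frac1T\sum_{t<T}\Lambda_{d(t)}.$$

Without privacy the cost would be $1$, so $\bar c-1$ is the overhead of privacy. The next theorem is our main result.

**Theorem 3 (Near-optimal total download).** *For every $P$, privacy pattern and horizon, every scheme has $\bar c\ge\bar\Lambda$. The dummy scheme achieves*

$$\bar c\le14\,\bar\Lambda\,\ln\frac{eN}{\bar\Lambda}\tag{6}$$

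*and*

$$\bar c-1\le80\,(9+\ln N)\,(\bar\Lambda-1).\tag{7}$$

If a fraction $p$ of the slots is ON, then $\bar\Lambda\ge\max\{1,pN\}$. The gap in (6) is therefore at most $14\ln(e\min\{N,1/p\})$. By (7), the total overhead of a single private request is $\sum_{d\ge0}(\Lambda_d-1)$ up to a factor $O(\log N)$. We have not optimized the constants.

**Example 1.** Split the sources into two equal groups. Let each request be uniform in the group of the previous one, and let only $t=0$ be ON. Then $\Lambda_d=2$ for $d\ge1$.

In the notation of [1, Theorem 2], $\lambda_i=0$ for $i\le N/2$ and $\lambda_i=2$ otherwise. That theorem thus guarantees only the cost $N/2+1$, in every OFF slot. Theorem 2 gives $c_t\le28+14N/(t+1)$.

**Example 2.** For the lazy random walk on a ring of $N$ cells, the standard return-probability estimate gives $\Lambda_d=\Theta(1+N/\sqrt{d+1})$. Hence $M_d=O(\Lambda_d)$. Theorems 1 and 2 then determine the entire rate region up to a universal constant. The same holds for any family of chains with $M_d=O(\Lambda_d)$.

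Example 2 does not extend to all chains. Define the *countdown chain* by

$$P(x,x-1)=1\quad(x\ge2),\qquad P(1,y)=1/N\quad(y\in\mathcal N).$$

A step out of state $1$ is called a *reset*.

**Theorem 4 (Optimizing all slots together).**

*(a) Let $N\ge49$. For the countdown chain, with $t=0$ the only ON time, any scheme with $c_t\le\gamma\phi_t$ for all $t$ has $\gamma\ge\lfloor\sqrt N\rfloor/4$.*

*(b) For every $P$, there is a scheme with $c_t\le\sqrt N\,\phi_{d(t)}$ for all $t$ and all patterns.*

Thus no outer bound that treats slots separately can describe the rate region within a factor $o(\sqrt N)$.

Two further facts locate the remaining gap in Theorem 3. First, an outer bound that treats slots separately can improve $\bar\Lambda$ by at most a constant factor.

**Proposition 1.** *For every $P$ and $T$, $\ \sum_{d<T}\phi_d\le9\sum_{d<T}\Lambda_d$.*

Second, the dummy scheme satisfies

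$$I(X_{t-1};Q_t\mid Q_{[t-1]})=0\quad\text{for all }t\ge1,\tag{8}$$

and the logarithm is unavoidable for schemes with this property.

**Proposition 2.** *Consider the countdown chain, with $t=0$ the only ON time and $T=N^2+1$. Every scheme satisfying (8) has $\bar c\ge\bar\Lambda\,(\ln N)/(16e)$.*

## IV. Proof of the Outer Bound in Theorem 1

As in [1, Section IV], let $Y_t$ be the set of sources whose messages are determined by the answer to $Q_t$. This set is a function of $Q_t$. Decodability gives $X_t\in Y_t$. The messages are uniform, mutually independent and independent of the query, so $c_t\ge\mathbb E|Y_t|$.

Fix $\tau=\tau(t)$. By (2) and the chain rule, $(Q_\tau,\dots,Q_t)$ is independent of $X_\tau$ given $Q_{[\tau-1]}$. Together with full support, this lets us define, for every $u\in\mathcal N$ and $\tau\le j\le t$,

$$\mu_j^u(x)=\Pr(X_j=x\mid X_\tau=u,Q_{[j]}).$$

Each $\mu_j^u$ is supported on $Y_j$, and $\mu_\tau^u$ is the point mass at $u$.

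For $j<t$, the law of $Q_{j+1}$ given $Q_{[j]}$ is unchanged by conditioning on $X_\tau=u$. Averaging over $Q_{j+1}$ and using (1) gives

$$\mathbb E[\mu_{j+1}^u\mid Q_{[j]}]=\mu_j^uP,\qquad\text{and hence}\qquad\mathbb E\mu_j^u=P^{j-\tau}(u,\cdot).\tag{9}$$

Put $w_j(x)=\max_u\mu_j^u(x)$ and $\Gamma_j=\sum_xw_j(x)$. Since $w_j\le1$ and $w_j$ vanishes outside $Y_j$, we have $\Gamma_j\le|Y_j|$. By (9) and convexity of the maximum, $\mathbb E\Gamma_s\ge\Lambda_{s-\tau}$, and

$$\mathbb E[\Gamma_{j+1}\mid Q_{[j]}]\ge\sum_z\max_u(\mu_j^uP)(z)\ge\sum_z\max_yw_j(y)P(y,z).$$

The sum of nonnegative numbers minus their maximum is nondecreasing in each of them. Therefore

$$\begin{aligned}
\Gamma_j-\mathbb E[\Gamma_{j+1}\mid Q_{[j]}]
&\le\sum_z\Bigl(\sum_yw_j(y)P(y,z)-\max_yw_j(y)P(y,z)\Bigr)\\
&\le\sum_z\Bigl(\sum_{y\in Y_j}P(y,z)-\max_{y\in Y_j}P(y,z)\Bigr)\le\Delta(|Y_j|).
\end{aligned}$$

Jensen's inequality and monotonicity of $\Delta$ give $\mathbb E\Gamma_j-\mathbb E\Gamma_{j+1}\le\Delta(c_j)$. Summing over $j=s,\dots,t-1$ and using $\mathbb E\Gamma_t\le c_t$ proves (4). ∎

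## V. Inner Bound in Theorem 2

### A. The dummy scheme

A query is an unordered subset of $\mathcal N$, and the server returns the corresponding messages.

- If $F_t=\mathrm{ON}$, send $Q_t=\mathcal N$.
- If $F_t=\mathrm{OFF}$, draw $D_x\sim P(x,\cdot)$ independently for each $x\in Q_{t-1}\setminus\{X_{t-1}\}$, and send

$$Q_t=\{X_t\}\cup\bigl\{D_x:x\in Q_{t-1}\setminus\{X_{t-1}\}\bigr\}.\tag{10}$$

Decodability holds because $X_t\in Q_t$. At an ON time the query is constant, so (2) and (8) hold.

At an OFF time, condition on $(X_{[t-1]},Q_{[t-1]})$. By (1), $X_t$ has law $P(X_{t-1},\cdot)$, and it is independent of the $D_x$. Since $X_{t-1}\in Q_{t-1}$, the set $Q_t$ is obtained by moving every element of $Q_{t-1}$ one independent step. This conditional law depends only on $Q_{t-1}$. Hence $I(X_{[t-1]};Q_t\mid Q_{[t-1]})=0$, which implies (2) and (8).

To describe the cost, let $f_1,f_2,\dots$ be independent random maps on $\mathcal N$, each with independent values $f_i(x)\sim P(x,\cdot)$. The *coalescing walks* started from $G\subseteq\mathcal N$ occupy the set

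$$\xi_d^G=f_d\circ\cdots\circ f_1(G).$$

With $n_d=\mathbb E|\xi_d^{\mathcal N}|$, the scheme has $c_t=n_{d(t)}$.

### B. Meeting probabilities

The key step is that the quantities $\Lambda_r$, which bound the cost of every scheme from below, also control how likely two independent walks are to meet.

**Lemma 1.** *Let $U$ and $V$ be independent copies of the chain with the same arbitrary initial distribution $\rho$. For $b\ge0$, let*

$$h(U)=\Pr(V_s=U_s\text{ for some }0\le s\le b\mid U).$$

*Then $h(U)>0$ almost surely, and $\mathbb E[1/h(U)]\le2M_b-1$.*

*Proof.* Let $\nu_s=\rho P^s$. Fix a path $u=(u_0,\dots,u_b)$ of positive probability, and set

$$Z=\sum_{s=0}^b\frac{\mathbf 1\{V_s=u_s\}}{\nu_s(u_s)}.$$

Then $\mathbb EZ=b+1$ and $\mathbb EZ^2=\sum_{s,s'=0}^bg_{s,s'}(u)$. Here $g_{s,s'}=g_{s',s}$ and

$$g_{s,s+r}(u)=\frac{P^r(u_s,u_{s+r})}{\nu_{s+r}(u_{s+r})}\qquad(r\ge0).$$

By the Cauchy–Schwarz inequality,

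$$h(u)=\Pr(Z>0)\ge\frac{(b+1)^2}{\sum_{s,s'}g_{s,s'}(u)}>0.$$

Now average over $U$. Because $\sum_y\nu_s(y)P^r(y,z)=\nu_{s+r}(z)$,

$$\mathbb Eg_{s,s+r}(U)=\sum_{z:\,\nu_{s+r}(z)>0}\frac{\sum_y\nu_s(y)P^r(y,z)^2}{\nu_{s+r}(z)}\le\sum_z\max_yP^r(y,z)=\Lambda_r.$$

Each value of $|s-s'|$ occurs for at most $2(b+1)$ pairs. Thus

$$\mathbb E\frac1{h(U)}\le1+\frac1{(b+1)^2}\sum_{s,s'}\bigl(\Lambda_{|s-s'|}-1\bigr)\le1+2(M_b-1).\qquad∎$$

**Lemma 2.** *For all integers $a,b\ge0$ and $m\ge1$,*

$$n_{a+b}\le m+\frac{2n_aM_b}{em},\tag{11}$$

$$n_{a+b}\le1+2n_a(M_b-1).\tag{12}$$

*Proof.* Fix a nonempty $G$, and let $\rho$ be uniform on $G$. Start one *runner* at each state of $G$. Start $m$ *catchers* at independent states drawn from $\rho$. All these walkers move independently according to $P$.

A runner is removed the first time it shares a state with a catcher, including at time $0$. Catchers are never removed. Let $O_s$ be the set of states occupied at time $s$ by the catchers and the remaining runners.

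We construct coalescing walks with $\xi_s^G\subseteq O_s$ for all $s$, following the comparison idea of [10]. The inclusion holds at $s=0$. Suppose it holds at time $s$. For each $x\in\xi_s^G$, select by a fixed rule one walker present at $x$. Let $\xi_{s+1}^G$ be the set of next positions of the selected walkers.

Given the past, these steps are independent and have laws $P(x,\cdot)$, so $\xi^G$ has the required distribution. Each selected walker either remains present or is removed at a state occupied by a catcher. The inclusion therefore holds at time $s+1$.

Given a runner's path $u$, the catchers miss it up to time $b$ independently, each with probability $1-h(u)$. A uniformly chosen runner has the law of $U$ in Lemma 1. Hence

$$\mathbb E|\xi_b^G|\le\mathbb E|O_b|\le m+|G|\;\mathbb E\bigl[(1-h(U))^m\bigr].$$

For $0<h\le1$ we have $(1-h)^m\le e^{-mh}\le1/(emh)$, and also $1-h\le1/h-1$. Apply Lemma 1 to the first inequality for general $m$, and to the second for $m=1$. This gives

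$$\mathbb E|\xi_b^G|\le m+\frac{2|G|M_b}{em},\qquad\mathbb E|\xi_b^G|\le1+2|G|(M_b-1).$$

Finally, take $G=\xi_a^{\mathcal N}$, which is independent of the later maps, and average. ∎

### C. Proof of Theorem 2

We prove $n_d\le14M_d$ by induction. For $d=0$ we have $n_0=M_0=N$, so both bounds in (5) hold.

For $d\ge1$, put $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. Then $a<d$, and both $a+1$ and $b+1$ are at least $(d+1)/2$. Since $\Lambda_r\ge1$ for all $r$,

$$M_a,M_b\le2M_d,\qquad M_a-1,\ M_b-1\le2(M_d-1).\tag{13}$$

The induction hypothesis gives $n_a\le28M_d$. Apply (11) with $m=\lceil6M_d\rceil\le7M_d$:

$$n_d\le7M_d+\frac{2\cdot28M_d\cdot2M_d}{6eM_d}=\Bigl(7+\frac{112}{6e}\Bigr)M_d\le14M_d.$$

For the second bound, write $\varepsilon=M_d-1$. If $\varepsilon>1/5$, then

$$n_d-1\le13+14\varepsilon\le80\varepsilon.$$

If $\varepsilon\le1/5$, then (12) and (13) give

$$n_d-1\le2\cdot14(1+2\varepsilon)\cdot2\varepsilon\le80\varepsilon.\qquad∎$$

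## VI. Proof of Near-Optimality in Theorem 3

The inequality $\bar c\ge\bar\Lambda$ follows from Theorem 1 with $s=t$.

For the upper bounds, cut the horizon just before each ON slot. A resulting period of length $K$ contains the lags $0,\dots,K-1$.

**Total download.** Let $S=\sum_{r<K}\Lambda_r\le NK$. For $d<K$ we have $M_d\le\min\{N,S/(d+1)\}$. By Theorem 2,

$$\sum_{d<K}n_d\le14\int_0^K\min\{N,S/x\}\,dx=14S\ln\frac{eNK}{S}.$$

Over all periods, the values of $K$ sum to $T$ and the values of $S$ sum to $T\bar\Lambda$. The log-sum inequality now gives (6).

**Overhead.** For one period, let

$$D=\sum_{r<K}(\Lambda_r-1)\ge N-1\ge1,\qquad b=\lceil160D\rceil\le161D.$$

For $d<K$ we have $M_d-1\le\min\{N,D/(d+1)\}$. Hence

$$\sum_{d<\min\{b,K\}}(n_d-1)\le80\int_0^{161D}\min\{N,D/x\}\,dx=80D\ln(161eN).\tag{14}$$

If $K>b$, Theorem 2 also gives $n_b-1\le80D/(b+1)\le1/2$. So the composition of any $b$ consecutive maps $f_i$ is constant with probability at least $1/2$. If it is constant, one walker remains. Otherwise the number of walkers does not increase.

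These maps are independent of the earlier ones, so $n_{a+b}-1\le(n_a-1)/2$ for every $a$. Since $n_d$ is nonincreasing,

$$\sum_{d\ge b}(n_d-1)\le b\sum_{i\ge1}2^{-i}\le161D.$$

Together with (14), the overhead of the period is at most

$$80D\Bigl(\ln N+\ln(161e)+\tfrac{161}{80}\Bigr)\le80(9+\ln N)D.$$

Summing over the periods proves (7). ∎

## VII. Proof of Theorem 4

### A. Converse

The following facts are proved in Appendix A.

**Lemma 3.** *For the countdown chain:*

1. *From any state, the expected number of resets in $N$ steps is at most $e$.*
2. *$\Lambda_N\le e$.*
3. *$\phi_d\le N-d+3$ for $0\le d\le N$.*

For this chain, the right side of (3) is $0$ if $1\notin G$, and $(|G|-1)/N$ if $1\in G$. We may therefore take $\Delta(k)=k/N$.

Let $j=\lfloor\sqrt N\rfloor\ge7$. After $N-j$ steps, the $j$ largest starting states have moved deterministically to distinct states. Hence $\Lambda_{N-j}\ge j$. Theorem 1 with $s=N-j$ and $t=N$ gives

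$$c_N+\frac1N\sum_{i=1}^jc_{N-i}\ge j.$$

If $c_t\le\gamma\phi_t$ for all $t$, then Lemma 3 yields

$$j\le\gamma\Bigl(3+\frac1N\sum_{i=1}^j(i+3)\Bigr)=\gamma\Bigl(3+\frac{j(j+7)}{2N}\Bigr)\le4\gamma.$$

This proves (a). ∎

### B. Achievability

The next lemma expresses the single-slot linear program of [1, Section VI] in the coupling language of [7].

**Lemma 4.** *Every scheme has $c_t\ge\phi_{d(t)}$. For each $d\ge1$, there is a scheme with cost $N$ at lags below $d$, cost $\phi_d$ at lag $d$, and cost at most $\phi_d$ at larger lags.*

*Proof.* For the lower bound, use the notation of Section IV. Given $Q_{[t]}$, draw $Z_u\sim\mu_t^u$ independently for each $u$. All the $Z_u$ lie in $Y_t$. By (9), they have marginals $P^{d(t)}(u,\cdot)$. Thus $c_t\ge\mathbb E|Y_t|\ge\phi_{d(t)}$.

For the construction, fix a coupling that attains $\phi_d$, and download everything at lags below $d$. At lag $d$, set $Z_{X_\tau}=X_t$. Draw the other coordinates from the coupling conditioned on this value, and send $\{Z_1,\dots,Z_N\}$.

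Given $(X_{[\tau]},Q_{[t-1]})$, the request $X_t$ has law $P^d(X_\tau,\cdot)$. So $(Z_u)$ has the law of the fixed coupling, whatever the conditioning. The query is therefore private and has expected size $\phi_d$.

At larger lags use (10). Its privacy proof needs only $X_{t-1}\in Q_{t-1}$, and it never increases the query size. ∎

To prove (b), apply Lemma 4 with the smallest $d$ for which $\phi_d\le\sqrt N$. If there is none, always download everything. At each smaller lag $r$, the cost is $N\le\sqrt N\,\phi_r$. At each lag $r\ge d$, the cost is at most $\sqrt N\le\sqrt N\,\phi_r$. ∎

## Appendix A: Proof of Lemma 3

Start the chain at $u$, and let $J_s$ be the expected number of resets in the first $s$ steps. The first reset occurs at step $u$, so $J_u=1$. A reset at step $s>u$ requires a reset at some step $\sigma<s$ that lands on state $s-\sigma$. Hence $J_s-J_{s-1}\le J_{s-1}/N$. It follows that $J_N\le(1+1/N)^N\le e$, which is part 1.

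Let $u\le d\le N$. Given the step of the last reset up to time $d$, there is only one landing state that leads to $X_d=x$. Therefore

$$P^d(u,x)\le J_d/N\le e/N.\tag{15}$$

Taking $d=N$ gives part 2.

Part 3 is trivial for $d=0$, so let $d\ge1$ and $u\le d$. If the last reset is at step $\sigma$, then $X_d$ is uniform on $\{1,\dots,N-d+\sigma\}$. Thus $P^d(u,\cdot)$ is the law of a uniform element of $\{1,\dots,H_u\}$, for some random integer $H_u$. By (15),

$$\Pr(H_u\le k)\le\Pr(X_d\le k\mid X_0=u)\le ek/N.$$

Couple $H_1,\dots,H_d$ by taking each to be the $\theta$-quantile of its law, for one uniform $\theta\in(0,1)$. Then $H=\min_{u\le d}H_u\ge\theta N/e$. Independently, put $\mathcal N$ in a uniformly random order. Let $Z_u$ be the earliest element of $\{1,\dots,H_u\}$ in that order. Then $Z_u\sim P^d(u,\cdot)$.

Each $Z_u$ is either the earliest element of $\{1,\dots,H\}$, or some $x>H$ that is the earliest element of $\{1,\dots,x\}$. For a fixed $x$, the latter event has probability $1/x$. Hence

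$$\mathbb E|\{Z_1,\dots,Z_d\}|\le1+\mathbb E\ln(N/H)\le1+\mathbb E\ln(e/\theta)=3.$$

The other starting states add at most $N-d$ values. ∎

## Appendix B: Proof of Proposition 1

For $d\ge1$, let $a=\lfloor d/2\rfloor$, $b=\lceil d/2\rceil$ and $m=\lceil2\Lambda_b\rceil\le3\Lambda_b$. We use standard rejection sampling with shared proposals.

Draw $m$ independent proposals from the distribution $z\mapsto\max_yP^b(y,z)/\Lambda_b$. State $x$ accepts a proposal $z$ with probability $P^b(x,z)/\max_yP^b(y,z)$, independently for each proposal. Let $f(x)$ be its first accepted proposal, or a fresh sample from $P^b(x,\cdot)$ if it accepts none.

Then $f(x)\sim P^b(x,\cdot)$. A fresh sample is needed with probability $(1-1/\Lambda_b)^m\le e^{-2}$. Applying $f$ to an independent coupling that attains $\phi_a$ gives

$$\phi_d\le3\Lambda_b+e^{-2}\phi_a.$$

Sum over $1\le d<T$. Each value of $a$ or $b$ occurs at most twice, $b\ge1$, and $\phi_0=\Lambda_0$. Therefore

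$$(1-2e^{-2})\sum_{d<T}\phi_d\le6\sum_{d<T}\Lambda_d,$$

and $6/(1-2e^{-2})<9$. ∎

## Appendix C: Proof of Proposition 2

Let $G_t\subseteq Y_t$ be the support of $X_t$ given $Q_{[t]}$. By privacy and full support, $G_0=\mathcal N$. By (8), for each $x\in G_{t-1}$ the distribution

$$\kappa_t(x,\cdot)=\Pr(X_t=\cdot\mid X_{t-1}=x,Q_{[t]})$$

is well defined and supported on $G_t$. As in (9), its mean given $Q_{[t-1]}$ is $P(x,\cdot)$.

Start with $\xi_0=\mathcal N$. Using auxiliary independent randomness, form $\xi_t$ by moving each $x\in\xi_{t-1}$ according to $\kappa_t(x,\cdot)$. Then $\xi_t\subseteq G_t$. Given $Q_{[t-1]}$ and $\xi_{[t-1]}$, each $x$ moves with law $P(x,\cdot)$. Only state $1$ has a random move, so $(\xi_t)$ has the law of the coalescing walks. Thus $c_t\ge n_t$.

Two separate walkers can merge only when one of them resets, and they then merge with probability $1/N$. By Lemma 3, a given pair has merged by time $t\ge1$ with probability at most $p_t=2e\lceil t/N\rceil/N$.

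Consider $k=\lceil1/p_t\rceil\le N$ of the walkers. Their number of distinct positions is at least $k$ minus the number of merged pairs. Hence

$$n_t\ge k-\binom k2p_t\ge\frac k2\ge\frac{N}{4e\lceil t/N\rceil}.$$

Summing over $t=1,\dots,N^2$ gives $T\bar c\ge N^2(\ln N)/(4e)$.

On the other hand, $\Lambda_t\le N$ for $t<N$ and $\Lambda_t\le e$ for $t\ge N$. So $T\bar\Lambda\le4N^2$, and the claim follows. ∎
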